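\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cn}[1]{\llbracket #1\rrbracket_{\ell}}

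\begin{document}

\title[Equivalence of laws for fBm driven SDEs]
{Equivalence and singularity of laws for SDEs driven by fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two elliptic stochastic differential equations driven by fractional Brownian motions with Hurst parameter $H>\frac14$ have equivalent laws on path space. For $H>\frac12$ this happens if and only if they have the same matrix $\sigma\sigma^{\top}$, as in the Brownian case. For $\frac14<H<\frac12$ there is exactly one more invariant, the Le Jan--Watanabe connection. In particular, the measure class then determines a square matrix $\sigma$ up to a constant orthogonal factor. In both regimes we identify the sets on which the two laws are equivalent and singular. The proof treats weighted sums as discrete rough integrals, following Liu and Tindel. This allows us to control the explicit likelihood of a first-order Euler scheme uniformly in the step size, and to recover the connection from cubic variations of a single path.
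\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our object of study is the law $P$, on $C([0,1],\RR^d)$, of the solution to
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad X_0=x_0\in\RR^d,
\end{equation}
where $B$ is an $m$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(\frac14,1)$. The equation is driven by the canonical geometric rough path above $B$ (see \cite{CQ,FV}), so it is a Young equation when $H>\frac12$. We work under the following assumption.

\begin{hyp}\label{hyp}
The maps $b:\RR^d\to\RR^d$ and $\sigma:\RR^d\to\RR^{d\times m}$ belong to $C_b^\infty$, and $\sigma\sigma^\top$ is uniformly positive definite.
\end{hyp}

Let $\tilde P$ be the law given by a second pair $(\tilde b,\tilde\sigma)$ of the same kind, with the same $H$ and $x_0$ but possibly another number of noises. We ask when $P$ and $\tilde P$ are equivalent. The answer decides which features of the coefficients can be read from one trajectory, and when one model has a likelihood with respect to the other. It will involve the objects below.

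\begin{notation}
For $e=1,\dots,d$ we set
\[
a=\sigma\sigma^\top,\qquad \Gamma_e=(\partial_e\sigma)\sigma^\top,\qquad
K(x,y)=\sigma(x)\sigma(y)^\top .
\]
Thus $a$ and $\Gamma$ are the value and the first derivative of $K$ on the diagonal. The matrices $-\Gamma_ea^{-1}$ are the Christoffel matrices of the Le Jan--Watanabe connection of $\sigma$; see \cite{LJW,ELL}. Objects attached to the second equation carry a tilde.
\end{notation}

For $H=\frac12$ it is classical that $P\sim\tilde P$ if and only if $a=\tilde a$ (see \cite{JS}). Besides Girsanov's theorem, this rests on the fact that an adapted rotation of a Brownian motion is again a Brownian motion. There is no such invariance for fBm; see \cite{HN} for a manifestation of this. For $H\neq\frac12$ the closest results we know are of three kinds.

\noindent\emph{(i)} Changes of drift are covered by the fractional Girsanov theorem \cite{DU,NO}. It leaves $\sigma$ untouched.

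\noindent\emph{(ii)} Gaussian perturbations of fBm can be treated by the Feldman--H\'ajek theorem. For instance, the sum $B^H+B^{H'}$ of independent fBms with $H'>H$ is equivalent in law to $B^H$ exactly when $H'-H>\frac14$; see \cite{Ch,vZ} and also \cite{BN}. Solutions of \eqref{sde} are not Gaussian in general.

\noindent\emph{(iii)} Weighted variations of fBm and power variations of controlled processes are studied in \cite{NNT,LT,LT2,LW,LN}. In particular, the scaled quadratic variation of \cite{LN} recovers $a$ along the path, so that $a=\tilde a$ is necessary for equivalence.

These results leave open the case where $a=\tilde a$ but $K\neq\tilde K$. To the best of our knowledge it has not been settled for any $H\ne\frac12$, even when the second solution is a fBm. We solve it here. Define
\begin{equation}\label{defD}
D(x)=|\tilde a(x)-a(x)|+\one_{\{H<1/2\}}\,|\tilde\Gamma(x)-\Gamma(x)|,
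\end{equation}
and let $\cz$ be the set of continuous paths along which $D$ vanishes identically.

\begin{theorem}\label{main}
Let $H\in(\frac14,1)$, $H\neq\frac12$, and let both equations satisfy Hypothesis~\ref{hyp}. Then:

\noindent\emph{(i)} The restrictions of $P$ and $\tilde P$ to $\cz$ are equivalent.

\noindent\emph{(ii)} Their restrictions to the complement of $\cz$ are mutually singular.
\end{theorem}

\begin{cor}\label{cor}
Under the same assumptions:

\noindent\emph{(i)} If $H>\frac12$, then $P\sim\tilde P$ if and only if $a=\tilde a$.

\noindent\emph{(ii)} If $H<\frac12$, then $P\sim\tilde P$ if and only if $a=\tilde a$ and $\Gamma=\tilde\Gamma$. For square matrices this means that $\tilde\sigma=\sigma O$ with a constant orthogonal matrix $O$.

\noindent\emph{(iii)} If $\sigma$ and $\tilde\sigma$ are real analytic, then $P$ and $\tilde P$ are either equivalent or singular.
\end{cor}

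For example, let $d=m=2$ and let $\sigma(x)$ be the rotation by the angle $x^1$. Then $X-x_0$ is equivalent in law to a planar fBm if $H>\frac12$, and singular to it if $H<\frac12$. In contrast, for the scalar equation $dX=\cos X\,dB^1+\sin X\,dB^2$, the process $X-x_0$ is equivalent in law to a fBm for every $H>\frac14$.

The thresholds have a simple heuristic explanation. If $\tilde K-K$ vanishes to order $\nu$ on the diagonal, then along the path the covariance of the noise is perturbed by a kernel of size $|t-s|^{\nu H+2H-2}$. This resembles the addition of a fBm with $H'=H+\nu H/2$, which is harmless when $\nu H>\frac12$. The difficulty is that the kernel depends on the very noise on which it acts.

We overcome this with the main idea of Liu and Tindel \cite{LT}, who were concerned with numerical approximation. They regard a sum $\sum_k f_{t_k}\zeta_k$, with $f$ controlled by $B$, as a discrete rough integral. It is then bounded in terms of $\sum_k\zeta_k$ and $\sum_k B_{t_k}\zeta_k$ alone, whatever the dependence between $f$ and $\zeta$. Our argument runs as follows.

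\noindent$(a)$ The first-order Euler scheme of \cite{HLN,LT} is affine in the noise at each step. Hence its whole trajectory has an explicit density, which is a Gaussian density with a path-dependent covariance.

\noindent$(b)$ The second-order part of the log-likelihood ratio of two schemes is controlled by weighted sums of the Gaussian sequence biorthogonal to the increments of $B$. These sums just fail Young's condition, for every $H$, and we estimate them as discrete rough integrals.

\noindent$(c)$ The first-order part is never computed. A lower bound for it follows by extrapolating the covariance slightly backwards and noting that the resulting function has integral at most one.

\noindent$(d)$ For $H<\frac12$, a combination of lagged cubic variations recovers $\Gamma$ along the path, at rate $n^{H-1/2}$ (Theorem~\ref{cubic} and Corollary~\ref{estim}). Its fluctuations are again discrete rough integrals. Polynomial statistics are used in a similar spirit in \cite{HKN} to prove singularity for SPDEs.

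Ellipticity is essential to our proof, and we make no claim about hypoelliptic equations.

The paper is organized as follows. Sections~\ref{s:rp} and~\ref{s:fbm} collect tools on rough paths and on fBm. Section~\ref{s:euler} deals with the scheme and its density, Section~\ref{s:sums} with the weighted sums in $(b)$, and Section~\ref{s:var} with variations. The main results are proved in Section~\ref{s:proof}.

\paragraph{\textbf{Notation}}
We set $h=1/n$, $t_k=kh$, $\delta f_{st}=f_t-f_s$ and $\Delta_kf=\delta f_{t_kt_{k+1}}$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. Constants implied by $\lesssim$ and $\asymp$ never depend on $n$, and $O_\PP$ denotes boundedness in probability. The columns of $\sigma$ are $\sigma_p$, and $V_p=\sum_e\sigma^e_p\partial_e$. We fix $\gamma<H$ such that
\begin{equation}\label{gamma}
\gamma>\tfrac12\ \text{ if }H>\tfrac12,\qquad 3\gamma>H+\tfrac12\ \text{ if }H<\tfrac12,
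\end{equation}
and put $\rho=\min(2\gamma,1)$. Then $\gamma>\max(\frac14,|H-\frac12|)$ and $\rho>\max(H,\frac12)$. The $\gamma$-H\"older seminorm is written $[\,\cdot\,]_\gamma$.

\section{Tools from rough paths theory}\label{s:rp}

We first list the standard facts that we use, and then put the weighted sum estimate of \cite{LT} in a scale-invariant form.

\subsection{Rough differential equations}
Let $\bZ$ be a geometric $\gamma$-H\"older rough path, with iterated integrals $\bZ^w_{st}$ indexed by words $w$ of length $|w|\le3$. Let $\Phi$ be the flow of $dx=b\,dt+\sum_iW_i\,dZ^i$, with $C_b^\infty$ vector fields. For $w=i_1\cdots i_j$, write $W_w$ for the operator $W_{i_1}\cdots W_{i_j}$ applied to the identity map. The following can be found in \cite[Chapters 10--12 and Appendix A]{FV}. In (R1) and (R2), constants depend only on the vector fields and on a bound for the norm of $\bZ$.

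\noindent(R1) The maps $\Phi_{st}$ are Lipschitz on $\RR^d$, uniformly in $s,t$. The solution is a locally Lipschitz function of $\bZ$ for the inhomogeneous $\gamma$-H\"older distance.

\noindent(R2) For $j=1,2,3$, uniformly in $x$,
\[
\Big|\Phi_{st}(x)-x-b(x)(t-s)-\sum_{1\le|w|\le j}W_w(x)\bZ^w_{st}\Big|
\lesssim (t-s)^{\min((j+1)\gamma,\,1+\gamma)} .
\]

\noindent(R3) Let $\gamma'>\gamma$. Suppose that two random rough paths satisfy $\|\bZ^w_{st}\|_p\lesssim(t-s)^{\gamma'|w|}$ for all $p$, and that their difference satisfies the same bound with an extra factor $\varepsilon$. Then their $\gamma$-H\"older norms are $O(1)$ and their distance is $O(\varepsilon)$ in every $L^p$.

The rough path above $B$ is denoted by $\bB$. The variable $\bB^w_{st}$ lies in the sum of the Wiener chaoses whose order is at most $|w|$ and has the parity of $|w|$ \cite[Chapter 15]{FV}.

\subsection{Discrete rough integrals}
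The discrete sewing lemma reads as follows.

\begin{lemma}[{\cite[Section 2.2]{LT}}]\label{sew}
Let $R_{st}$ be a Banach-valued function of grid points $s<t$, with $R_{t_kt_{k+1}}=0$. If $\mu>1$ and $|R_{st}-R_{su}-R_{ut}|\le A(t-s)^\mu$ for all $s<u<t$, then $|R_{st}|\le C_\mu A(t-s)^\mu$.
\end{lemma}

Our weights are controlled paths in the sense of \cite{G}, measured at a given scale.

\begin{Def}
Let $h\le\ell\le2$ and let $f$ be defined on a discrete interval $I$ of length at most $5\ell$. We write $\cn f\le A$ if there is a function $f'$ on $I$ such that, for $u<v$ in $I$ and $\theta=(v-u)/\ell$,
\[
\sup_I\big(|f|+\ell^\gamma|f'|\big)\le A,\qquad \ell^\gamma|\delta f'_{uv}|\le A\theta^\gamma,\qquad
|\delta f_{uv}-f'_u\delta B_{uv}|\le A\theta^\rho .
\]
A path $x$ starting at $x_0$ is called $N$-controlled if $[B]_\gamma\le N$ and, for all grid points $s<t$,
$|\delta x_{st}-\sigma(x_s)\delta B_{st}|\le N(t-s)^\rho$.
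\end{Def}

If $x$ is $N$-controlled and $u\in I$, the Leibniz and Taylor formulas give
\begin{equation}\label{rules}
\begin{gathered}
\cn{fg}\lesssim\cn f\cn g,\qquad \cn f\lesssim\sup|f|+\ell\,\mathrm{Lip}(f),\qquad \cn{F(x)}\lesssim\|F\|_{C^2},\\
\cn{x-x_u}+\cn{B-B_u}\lesssim\ell^\gamma,\qquad \cn{x-x_u-\sigma(x_u)(B-B_u)}\lesssim\ell^\rho .
\end{gathered}
\end{equation}
Here the constants depend on $N$, and the $C^2$ norm is taken on a ball containing the path.

The next result is a variant of the estimate in \cite[Section 4.1]{LT}.

\begin{prop}\label{dri}
Let $\alpha+\rho>1$, and let $\zeta_k$ be random variables such that, for grid points $s<t$,
\begin{equation}\label{two}
\Big\|\sum_{s\le t_k<t}\zeta_k\Big\|_2\lesssim(t-s)^\alpha,\qquad
\Big\|\sum_{s\le t_k<t}\delta B_{st_k}\,\zeta_k\Big\|_2\lesssim(t-s)^{\alpha+\gamma}.
\end{equation}
If $\cn f\le A$ on an event $E$, where $A$ is deterministic, then
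$\|\one_E\sum_{t_k\in I}f_{t_k}\zeta_k\|_2\lesssim A\ell^\alpha$.
\end{prop}

\begin{proof}
Set $R_{st}=\one_E\sum_{s\le t_k<t}(\delta f_{st_k}-f'_s\delta B_{st_k})\zeta_k$. It vanishes on single steps, and
\[
R_{st}-R_{su}-R_{ut}=\one_E\Big[(\delta f_{su}-f'_s\delta B_{su})\sum_{u\le t_k<t}\zeta_k
+\delta f'_{su}\sum_{u\le t_k<t}\delta B_{ut_k}\zeta_k\Big].
\]
As $\rho\le2\gamma$, this has $L^2$ norm $\lesssim A\ell^{-\rho}(t-s)^{\alpha+\rho}$. Lemma~\ref{sew} gives $\|R_{st}\|_2\lesssim A\ell^\alpha$. By \eqref{two}, the terms $f_s\sum\zeta_k$ and $f'_s\sum\delta B_{st_k}\zeta_k$ obey the same bound on $E$.
\end{proof}

\section{Estimates for fractional Brownian motions}\label{s:fbm}

In this section we verify \eqref{two} for two families of variables. We refer to \cite{N} for the basic Gaussian analysis used here.

\subsection{Local functionals}
Let $\beta$ be an $m$-dimensional fBm on $[0,\infty)$. A \emph{local functional} is a variable $\zeta$ in a finite sum of chaoses which depends only on $\beta|_{[0,L]}$ for some $L$. We denote by $\zeta_k$ the same functional of $\beta_{k+\cdot}-\beta_k$. In applications, $\beta_u=n^HB_{u/n}$.

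\begin{lemma}\label{local}
Let $H<\frac12$ and let $\zeta$ be a centered local functional. Then $\|\sum_{k<M}\zeta_k\|_p\lesssim M^{1/2}$. If $\zeta$ is also orthogonal to the first chaos, then $\|\sum_{k<M}\beta_k\zeta_k\|_p\lesssim M^{H+1/2}$, and for smooth $F$ and $t\in[0,1]$,
\begin{equation}\label{wlocal}
\sum_{t_{k+L}\le t}F(X_{t_k})\zeta_k=O_\PP(\sqrt n).
\end{equation}
\end{lemma}

\begin{proof}
By hypercontractivity we may take $p=2$. Let $\ch$ be the space of Wiener integrands of $\beta$, and let $g_k\in\ch$ be supported in $[k,k+L]$. We have $\|g_k\|_{L^1}\lesssim\|g_k\|_\ch$, and on separated supports the scalar product has kernel $H(2H-1)|u-v|^{2H-2}$ (see \cite[Section 3.1]{LT}). Hence
$|\langle g_j,g_k\rangle|\lesssim(1+|j-k|)^{2H-2}\|g_j\|_\ch\|g_k\|_\ch$, and therefore
$\|\sum g_k\|_\ch^2\lesssim\sum\|g_k\|_\ch^2$.

Apply this to the Malliavin derivatives $\mathbf D\zeta_k$. The Poincar\'e inequality yields
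\begin{equation}\label{bessel}
\EE\Big|\sum_k c_k\zeta_k\Big|^2\lesssim\sum_k|c_k|^2
\end{equation}
for deterministic coefficients $c_k$, which may be Hilbert-valued. This is the first claim.

Under the additional assumption, $\sum\beta_k\zeta_k$ is centered. Componentwise, its derivative is $\sum\beta_k\mathbf D\zeta_k+\sum\zeta_k\one_{[0,k]}$. Both sums have second moment $\lesssim\sum_{k<M}k^{2H}$, the first by almost orthogonality and the second by \eqref{bessel}. Another use of the Poincar\'e inequality proves the second claim.

Thus $n^{-1/2}\zeta_k$ satisfies \eqref{two} with $\alpha=\frac12$. By (R2), $X$ is almost surely $N$-controlled for some $N$ independent of $n$. Proposition~\ref{dri} with $\ell=1$ gives \eqref{wlocal}.
\end{proof}

\subsection{Two norms on the grid}
Let $\sC=(\EE[\Delta_jB^1\Delta_kB^1])_{0\le j,k<n}$. For $v\in\RR^n$ we introduce the dual norms
\[
|v|_\ch^2=v^\top\sC v,\qquad |v|_*^2=v^\top\sC^{-1}v .
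\]
On sequences with values in a Hilbert space, $\sC$ acts coordinatewise and the squared norms are summed over coordinates. For a random sequence, viewed as $L^2(\Omega)$-valued, the second squared norm is thus $\EE|v|_*^2$.

\begin{lemma}\label{norms}
We have $\|\sC^{-1}\|\lesssim n^2$, and the following hold for Hilbert-valued $v$.

\noindent\emph{(i)} For a real function $f$ on the grid, multiplication by $(f_{t_k})$ has norm $\lesssim\sup|f|+[f]_\gamma$, both for $|\cdot|_\ch$ and for $|\cdot|_*$.

\noindent\emph{(ii)} Let $v$ be supported in $\{k:s\le t_k<t\}$, with $|v_k|\le A$. If $H>\frac12$, assume also that $|v_j-v_k|\le A(|t_j-t_k|/(t-s))^\alpha$ on this set, for some $\alpha>H-\frac12$. Then $|hv|_*\lesssim A(t-s)^{1-H}$.

\noindent\emph{(iii)} Let $H<\frac12$ and $H+\frac12<\alpha\le1$. If $|\sum_{s\le t_k<t}v_k|\le A(t-s)^\alpha$ for all grid points $s<t$, then $|v|_*\lesssim A$.
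\end{lemma}

\begin{proof}
\emph{Step 1: Discrete Sobolev norms.} For $v\in\ell^2(\mathbb Z)$ and $|r|<\frac12$, set
\[
\|v\|_{(r)}^2=h\int_{-\pi}^\pi|\hat v(\lambda)|^2(1+n|\lambda|)^{2r}d\lambda .
\]
For $r>0$, Plancherel's formula gives
\begin{equation}\label{gag}
\|v\|_{(r)}^2\asymp h\sum_j|v_j|^2+h^2\sum_{j\neq k}\frac{|v_j-v_k|^2}{|t_j-t_k|^{1+2r}} .
\end{equation}
Let $v\in\RR^n$, extended by zero, and let $\bar v=\sum v_k\one_{[t_k,t_{k+1})}$. Take $r=\frac12-H$. Then $|v|_\ch$ is a constant multiple of the $\dot H^r(\RR)$ norm of $\bar v$. Since $\bar v$ is supported in $[0,1]$ and $|r|<\frac12$, this is comparable to its $H^r(\RR)$ norm. By periodization,
\[
|v|_\ch^2\asymp h\int_{-\pi}^\pi|\hat v(\lambda)|^2\sum_{j\in\mathbb Z}
\frac{4\sin^2(\lambda/2)}{(\lambda+2\pi j)^2}\,(1+n|\lambda+2\pi j|)^{2r}d\lambda .
\]
The term $j=0$ is comparable to $(1+n|\lambda|)^{2r}$. The others sum to $O(\lambda^2n^{2r})$, which it dominates. We conclude, using duality for the second relation, that
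\begin{equation}\label{equiv}
|v|_\ch\asymp\|v\|_{(1/2-H)},\qquad |hv|_*\lesssim\|v\|_{(H-1/2)} .
\end{equation}
The bound on $\sC^{-1}$ follows.

\emph{Step 2: Proof of (i).} Extend $f$ by constants outside the grid and take $r=|H-\frac12|<\gamma$. The sum
$h\sum_{k\ne j}\min(1,|t_j-t_k|^{2\gamma})|t_j-t_k|^{-1-2r}$ is bounded. By \eqref{gag}, multiplication by $f$ has the required norm for $\|\cdot\|_{(r)}$, and by duality for $\|\cdot\|_{(-r)}$. This gives the claim for $|\cdot|_\ch$, hence for its dual $|\cdot|_*$.

\emph{Step 3: Proof of (ii).} Take $r=H-\frac12$. By \eqref{equiv} we need $\|v\|_{(r)}^2\lesssim A^2(t-s)^{1-2r}$. If $r>0$, this follows from \eqref{gag}: use $\alpha>r$ when both indices lie in the support, and $2r<1$ when only one does. If $r<0$, split the integral at $n|\lambda|=(t-s)^{-1}$. Use $|\hat v|\le An(t-s)$ below this level, and Plancherel's formula above it.

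\emph{Step 4: Proof of (iii).} Let $g$ interpolate linearly the partial sums of $v$. Extend it to a function supported in $[0,2]$ with $\alpha$-H\"older norm $\lesssim A$. Then $\|g\|_{\dot H^{H+1/2}}\lesssim A$. In each coordinate,
$\sum w_kv_k=\int\bar w\,g'\lesssim|w|_\ch\|g\|_{\dot H^{H+1/2}}$ for $w\in\RR^n$, which proves the claim.
\end{proof}

\subsection{The dual noise}
We call $\xi=\sC^{-1}\Delta B$ the \emph{dual noise}. It has covariance $\sC^{-1}$, and $\EE[\xi^p_j\Delta_kB^q]=\delta_{jk}\delta_{pq}$. Let $\xi'$ be a copy of $\xi$ independent of $B$.

\begin{lemma}\label{dual}
Let $w_0,\dots,w_{n-1}$ be polynomials of degree at most two in $\Delta B$. Then
\begin{equation}\label{div}
\Big\|\sum_kw_k\xi^p_k\Big\|_2\lesssim\big(\EE|w|_*^2\big)^{1/2}
+\Big\|\sum_k\frac{\partial w_k}{\partial(\Delta_kB^p)}\Big\|_2 .
\end{equation}
Moreover, $\zeta_k=h\xi_k$ satisfies \eqref{two} with $\alpha=1-H$. Both claims also hold for $\xi'$.
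\end{lemma}

\begin{proof}
Write $\Delta B=\sC^{1/2}G$ with $G$ standard Gaussian. The sum is $\langle\sC^{-1/2}w,G^p\rangle$. It equals the Skorohod integral of $\sC^{-1/2}w$ plus its Euclidean divergence, and the latter is the last sum in \eqref{div}. For polynomials of degree at most two, the Skorohod integral has second moment at most $3\,\EE|\sC^{-1/2}w|^2$. This proves \eqref{div}. For $\xi'$ the second moment is simply $\EE|w|_*^2$.

Now take $w_k=h$ or $w_k=h\,\delta B_{st_k}$ for $s\le t_k<t$. The divergence vanishes in both cases. Lemma~\ref{norms}(ii) gives the bounds $(t-s)^{1-H}$ and $t-s$ respectively.
\end{proof}

\section{The Euler scheme and its density}\label{s:euler}

Set $\bar\sigma=\sum_pV_p\sigma_p$. Since $\bar\sigma^{e}=\sum_{e'}\Gamma_{e'}^{ee'}$, this vector field depends on $\sigma$ only through $\Gamma$. We consider the scheme
\begin{equation}\label{scheme}
x_{k+1}=x_k+\mu(x_k)+\sigma(x_k)\Delta_kB,\qquad
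\mu=h\,b+\tfrac12h^{2H}\,\bar\sigma\,\one_{\{H<1/2\}} .
\end{equation}
Let $x^n$ be the piecewise linear path with $x^n_{t_k}=x_k$, and let $E_N$ be the event that $x^n$ is $N$-controlled.

\subsection{Uniform bounds and convergence}

\begin{prop}\label{conv}
We have $\inf_n\PP(E_N)\to1$ as $N\to\infty$. Furthermore, there is $\kappa>0$ such that $\sup_t|x^n_t-X_t|=O_\PP(n^{-\kappa})$.
\end{prop}

\begin{remark}
For $H>\frac13$ this is known from \cite{Da,LT}. The introduction of \cite{LT} states, without proof, that the scheme diverges in general for $\frac14<H\le\frac13$. The argument below shows that it converges there under Hypothesis~\ref{hyp}. It uses the device of enlarging the driving signal, for which see also \cite{Ke}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{conv}]
\emph{Step 1: Reduction.} It suffices to find flows $\Phi^n$, an exponent $\kappa>0$ and a tight sequence $G=G_n$ such that all $\Phi^n_{st}$ are $G$-Lipschitz and
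\begin{gather}
|\Phi^n_{st}(x)-x-\sigma(x)\delta B_{st}|\le G(t-s)^\rho,\qquad
\sup_t|\Phi^n_{0t}(x_0)-X_t|\le Gh^\kappa,\label{f1}\\
|\Phi^n_{t_kt_{k+1}}(x)-x-\mu(x)-\sigma(x)\Delta_kB|\le Gh^{1+\kappa}.\label{f2}
\end{gather}
Indeed, telescoping \eqref{f2} gives $|x^n_t-\Phi^n_{st}(x^n_s)|\le G^2h^\kappa(t-s)$ on the grid, and both claims then follow from \eqref{f1}. If $H>\frac12$, the flow of \eqref{sde} has these properties by (R1) and (R2). Assume from now on that $H<\frac12$.

\emph{Step 2: An auxiliary equation.} Let $\Phi^n$ be the flow of
\[
dx=b(x)\,dt+\sigma(x)\,dB+\sum_\iota W_\iota(x)\,dY^\iota ,
\]
where the finitely many paths $Y^\iota$ are linear on each step and are defined as follows. The letters of \emph{degree two} are the pairs $\iota=(p,q)$, with
\[
\Delta_kY^{\iota}=\bB^{pq}_{t_kt_{k+1}}-\tfrac12h^{2H}\delta_{pq},\qquad W_\iota=-V_p\sigma_q .
\]
Give degree one to the letters of $B$, and let the degree of a word be the sum of the degrees of its letters. With the letters introduced so far, the words of degree three in the expansion (R2) over $[t_k,t_{k+1}]$ have the iterated integrals
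\[
\bB^{pqq'}_{t_kt_{k+1}},\qquad \Delta_kY^\iota\,\bar B^p_k,\qquad \Delta_kY^\iota\,(\Delta_kB^p-\bar B^p_k),
\quad\text{where }\ \bar B_k=\frac1h\int_{t_k}^{t_{k+1}}\delta B_{t_ku}\,du .
\]
For each of them we add a letter of \emph{degree three}. Its increment is that iterated integral, and its vector field is minus the corresponding coefficient in (R2). As a result, the drift and all words of degree at most three contribute exactly $\mu(x)+\sigma(x)\Delta_kB$ to the expansion of $\Phi^n_{t_kt_{k+1}}(x)$.

\emph{Step 3: The enlarged rough path.} Let $\bZ$ be the lift of $(B,Y)$ which extends $\bB$ by Riemann--Stieltjes integration. Fix $\gamma'\in(\gamma,H)$ and put $\kappa=H-\gamma'$. We claim that for every word $w$ containing a letter of $Y$, and for grid points $s<t$,
\begin{equation}\label{words}
\|\bZ^w_{st}\|_p\lesssim h^\kappa(t-s)^{\gamma'\deg w}.
\end{equation}
Put $M=(t-s)/h$. The increments of $Y^\iota$ are $h^{H\deg\iota}$ times a centered local functional, which is even in degree two and odd in degree three. Lemma~\ref{local} gives $\|\delta Y^\iota_{st}\|_p\lesssim h^{H\deg\iota}M^{1/2}$. For $\iota$ of degree two it also gives
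\[
\Big\|\int_s^t\delta B_{su}\,dY^\iota_u\Big\|_p
=\Big\|\sum_{s\le t_k<t}(\delta B_{st_k}+\bar B_k)\Delta_kY^\iota\Big\|_p\lesssim h^{3H}M^{H+1/2}.
\]
By \eqref{gamma} and integration by parts, \eqref{words} follows for $\deg w\le3$.

For $\deg w\ge4$ we argue by induction on the length, and note that $\gamma'\deg w>1$. By scaling, $\|\bZ^w_{t_kt_{k+1}}\|_p\lesssim h^{H\deg w}$, so the sum of these terms over $s\le t_k<t$ satisfies \eqref{words}. By Chen's relation and the induction hypothesis, Lemma~\ref{sew} gives the same bound for the difference between $\bZ^w_{st}$ and this sum. This proves \eqref{words}.

\emph{Step 4: Conclusion.} If $s$ and $t$ lie in a single step, the same words satisfy $\|\bZ^w_{st}\|_p\lesssim h^H(t-s)^{H|w|}$. With \eqref{words} and Chen's relation, we get $\|\bZ^w_{st}\|_p\lesssim h^\kappa(t-s)^{\gamma'|w|}$ for all $s<t$. By (R3), $\bZ$ is at distance $O_\PP(h^\kappa)$ from the lift of $(B,0)$. In addition, $\|\delta Y_{st}\|_p\lesssim(t-s)^{2\gamma'}$, so the $2\gamma$-H\"older norm of $Y$ is tight. The Lipschitz bound and \eqref{f1} now follow from (R1) and (R2) with $j=1$.

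Finally, a union bound gives $\max_k|\bZ^w_{t_kt_{k+1}}|=O_\PP(h^{4\gamma})$ when $\deg w\ge4$. Together with Step 2 and (R2) for $j=3$, this yields \eqref{f2}, after decreasing $\kappa$ if necessary.
\end{proof}

\subsection{An explicit density}
For $x=(x_1,\dots,x_n)\in(\RR^d)^n$ and $0\le j,k<n$, we set
\[
y_k=x_{k+1}-x_k-\mu(x_k),\qquad \Sigma=\mathrm{diag}\big(\sigma(x_k)\big),\qquad
\ck=\Sigma\sC\Sigma^\top=\big(K(x_j,x_k)\sC_{jk}\big)_{j,k}.
\]
Let $\mathcal N_\ck$ be the centered Gaussian density with covariance $\ck$. We agree that it is zero if $\ck$ is not positive definite. Item (i) below is an instance of the theory of conditionally Gaussian sequences \cite[Chapter 13]{LS}, and a discrete version of the path integral formalism originating in \cite{MSR}.

\begin{lemma}\label{dens}
\emph{(i)} The scheme \eqref{scheme} has density $\mathcal N_{\ck(x)}(y(x))$. Given $x$, the vector $\xi$ is Gaussian with mean $\Sigma^\top\ck^{-1}y$.

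\noindent\emph{(ii)} If $K$ and $\mu$ are replaced by arbitrary measurable functions with $K(u,v)=K(v,u)^\top$, then $\int\mathcal N_{\ck(x)}(y(x))\,dx\le1$.
\end{lemma}

\begin{proof}
(i) We claim that, given $x_1,\dots,x_k$, the vector $\Delta B$ has its original Gaussian law conditioned on the linear constraints $\sigma(x_j)\Delta_jB=y_j$, $j<k$, in which the $x_j$ are treated as constants. Suppose this holds at rank $k$. Under the conditional law, $y_k=\sigma(x_k)\Delta_kB$ is a fixed linear function of $\Delta B$. Its conditional density, and the law of $\Delta B$ once $y_k$ is known, are therefore those of the model with frozen coefficients. This proves the claim by induction. The product of the conditional densities is $\mathcal N_\ck(y)$, and the final conditional mean of $\Delta B$ is $\sC\Sigma^\top\ck^{-1}y$.

(ii) The matrix $\ck$ does not depend on $x_n$. If it is positive definite, integration in $x_n$ produces the same expression with $n-1$ in place of $n$. Otherwise it produces zero. We conclude by induction.
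\end{proof}

\section{Weighted sums of the dual noise}\label{s:sums}

This section contains the central estimate. Set $\nu=1$ if $H>\frac12$ and $\nu=2$ if $H<\frac12$. For $g:\RR^d\times\RR^d\to\RR^{d\times m}$, let $M^g$ be the block matrix $(g(x_j,x_k)\sC_{jk})_{j,k}$ evaluated along the scheme.

\begin{prop}\label{key}
Let $g$ be smooth, with $\partial_y^ig(x,y)|_{y=x}=0$ for $i<\nu$ and all $x$. Then for every $N$,
\[
\sup_n\EE\Big[\one_{E_N}\Big(|M^g\xi|_*^2+\|\sC^{-1/2}M^g\sC^{-1/2}\|_\HS^2\Big)\Big]<\infty .
\]
\end{prop}

\begin{proof}
The squared Hilbert--Schmidt norm equals $\EE[\,|M^g\xi'|_*^2\mid B]$. We will use no property of $\xi$ other than Lemma~\ref{dual}, so it is enough to treat $|M^g\xi|_*$.

\emph{Step 1: Decomposition into scales.} Take a smooth function $\chi$, supported in $[\frac12,2]$, with $\sum_{i\ge0}\chi(2^{-i}u)=1$ for $u\ge1$. For $\ell=2^ih\le2$, define
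\[
\varphi_\ell(l)=\tfrac12h^{2H-2}\big(|l+1|^{2H}-2|l|^{2H}+|l-1|^{2H}\big)\,\chi(|l|h/\ell).
\]
Its finite differences of order $i=0,1,2$ are $O(\ell^{2H-2}(h/\ell)^i)$. Since $g$ vanishes on the diagonal, we have $M^g\xi=hU$, where
\[
U_j=\sum_\ell U^\ell_j,\qquad U_j^\ell=\sum_k\varphi_\ell(j-k)\,g(x_j,x_k)\,h\xi_k .
\]
Recall that $\rho>H$. By Lemma~\ref{dual} and Proposition~\ref{dri},
\begin{equation}\label{basic}
\cn f\le A\ \text{ on }E_N\quad\Longrightarrow\quad
\Big\|\one_{E_N}\sum_{t_k\in I}f_{t_k}h\xi_k\Big\|_2\lesssim A\ell^{1-H}.
\end{equation}

\emph{Step 2: The case $H>\frac12$.} Write $g(x,y)=g_1(x,y)(y-x)$ with $g_1$ smooth. By \eqref{rules}, the weight in $U^\ell_j$ has norm $\lesssim\ell^{2H-2+\gamma}$. If $\varepsilon=|t_j-t_{j'}|\le\ell$, the weight in $U^\ell_j-U^\ell_{j'}$ is
\[
\big[\varphi_\ell(j-k)-\varphi_\ell(j'-k)\big]g(x_j,x_k)+\varphi_\ell(j'-k)\big[g(x_j,x_k)-g(x_{j'},x_k)\big].
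\]
Its norm is $\lesssim\ell^{2H-2}(\varepsilon\ell^{\gamma-1}+\varepsilon^\gamma)\lesssim\ell^{2H-2}\varepsilon^\gamma$. Thus \eqref{basic} gives, for all $j,j'$,
\[
\|\one_{E_N}U_j^\ell\|_2\lesssim\ell^{H-1+\gamma},\qquad
\|\one_{E_N}(U^\ell_j-U^\ell_{j'})\|_2\lesssim\ell^{H-1}\min(|t_j-t_{j'}|,\ell)^\gamma .
\]
Summing over $\ell$, we find that $\one_{E_N}U$ is bounded and H\"older continuous of order $\gamma+H-1$ as an $L^2(\Omega)$-valued function. This order exceeds $H-\frac12$, so Lemma~\ref{norms}(ii) completes the proof in this case.

\emph{Step 3: The case $H<\frac12$, reduction to a polynomial.} Taylor's formula and \eqref{rules} give
\[
g(x_j,x_k)=q(x_j)\,(B_{t_k}-B_{t_j})^{\otimes2}+R_{jk},
\]
where $q(x)=\frac12\partial_y^2g(x,x)\,\sigma(x)^{\otimes2}$ is smooth, and $\cn{R_{j\cdot}}\lesssim\ell^{3\gamma}$ on the interval $\{|t_k-t_j|\le2\ell\}$. By \eqref{basic}, the contribution of $R$ to $\one_{E_N}U_j$ has $L^2$ norm $\lesssim\sum_\ell\ell^{3\gamma+H-1}\lesssim1$. Lemma~\ref{norms}(ii) therefore takes care of it.

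By Lemma~\ref{norms}(i) we can discard the factor $q(x_j)$. It remains to prove $\EE|hT|_*^2\lesssim1$, where
\[
T_j=\sum_\ell T^\ell_j,\qquad T_j^\ell=\sum_k\varphi_\ell(j-k)\,(B_{t_k}-B_{t_j})^{\otimes2}\otimes h\xi_k .
\]

\emph{Step 4: The polynomial term.} Fix grid points $s<t$. Put $\varepsilon=t-s$ and $S^\ell=h\sum_{s\le t_j<t}T^\ell_j$. We will apply \eqref{div}, noting that the derivative of $B_{t_k}-B_{t_j}$ with respect to $\Delta_kB$ is $-\one_{\{k<j\}}\Id$.

For $T_j^\ell$, the first term in \eqref{div} is $\lesssim\ell^{4H-2}\ell^{1-H}$ by Lemma~\ref{norms}(ii). The second is $\lesssim\ell^{2H-1}\ell^H$. Hence
\begin{equation}\label{large}
\|S^\ell\|_2\lesssim\varepsilon\,\ell^{3H-1}.
\end{equation}
When $\ell<\varepsilon$ we do better by exchanging the sums. We have $S^\ell=\sum_khv_k\otimes\xi_k$, with
\[
v_k=h\sum_{s\le t_j<t}\varphi_\ell(j-k)(B_{t_k}-B_{t_j})^{\otimes2}.
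\]
Here $\|v_k\|_2\lesssim\ell^{4H-1}$, and $v$ is supported in an interval of length $\lesssim\varepsilon$. So the first term in \eqref{div} is $\lesssim\ell^{4H-1}\varepsilon^{1-H}$. The divergence is a fixed linear combination of components of
\[
h^2\sum_{l\ge1}\varphi_\ell(l)\sum_{j\ge l,\ s\le t_j<t}(B_{t_j}-B_{t_{j-l}}).
\]
The inner sum telescopes into $l$ increments of $B$ over intervals of length at most $\varepsilon$. Its $L^2$ norm is thus $\lesssim l\varepsilon^H$, and we obtain
\begin{equation}\label{small}
\|S^\ell\|_2\lesssim\ell^{4H-1}\varepsilon^{1-H}+\ell^{2H}\varepsilon^H .
\end{equation}
Sum \eqref{small} over $\ell<\varepsilon$, which is possible since $H>\frac14$, and sum \eqref{large} over $\ell\ge\varepsilon$. This gives
$\|\sum_{s\le t_j<t}hT_j\|_2\lesssim\varepsilon^\alpha$ for every $\alpha<\min(3H,1)$. As $\min(3H,1)>H+\frac12$, Lemma~\ref{norms}(iii) finishes the proof.
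\end{proof}

\section{Variations of the solution}\label{s:var}

We now show that $a$, and also $\Gamma$ when $H<\frac12$, can be read from a path of $X$.

\subsection{Quadratic variations}
The first assertion of the next lemma is known; see \cite{LN} for stronger forms.

\begin{lemma}\label{quad}
For smooth real functions $f,g$ and $t\in[0,1]$, we have in probability
\[
n^{2H-1}\sum_{t_{k+1}\le t}\Delta_kf(X)\,\Delta_kg(X)\longrightarrow\int_0^t\langle\nabla f,a\nabla g\rangle(X_s)\,ds .
\]
Consequently, almost surely on the event $\{f(X)\equiv0\}$, all derivatives of $f$ vanish along $X$.
\end{lemma}

\begin{proof}
We have $\Delta_kf(X)=\sum_pV_pf(X_{t_k})\Delta_kB^p+O(h^\rho)$, and $\rho>H$. By the ergodic theorem, the averages of $n^{2H}\Delta_kB\otimes\Delta_kB$ over any fixed time interval tend to $\Id$ in probability. The limit follows by approximating the continuous weights by step functions. If $f(X)\equiv0$, take $g=f$. Ellipticity gives $\nabla f(X)\equiv0$, and we iterate.
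\end{proof}

\subsection{Cubic variations}
Assume $H<\frac12$ for the rest of this section. Define the tensor
\[
\Lambda^{e_1e_2e_3}=\sum_{p,q}(V_q\sigma_p^{e_1})\,\sigma_p^{e_2}\sigma_q^{e_3}=\sum_e\Gamma_e^{e_1e_2}a^{ee_3}.
\]
Since $a$ is invertible, the pair $(a,\Lambda)$ determines $\Gamma$ at each point.

A \emph{lag} is a triple $\mathbf l$ of integers $l_1>l_2>l_3\ge0$ with gaps of at least two. Put $I_i=[l_i,l_i+1]$ and $L=l_1+1$. The associated cubic variation is
\[
\cv^n_t(\mathbf l)=n^{4H-1}\sum_{t_{k+L}\le t}\Delta_{k+l_1}X\otimes\Delta_{k+l_2}X\otimes\Delta_{k+l_3}X .
\]
Let $\psi(u)=H\,\mathrm{sgn}(u)|u|^{2H-1}$. For a permutation $\pi=(i,i',i'')$ of $(1,2,3)$, set
\[
c_\pi(\mathbf l)=\int_{I_1\times I_2\times I_3}\psi'(u_i-u_{i'})\,\psi(u_i-u_{i''})\,du,
\qquad \Lambda_\pi^{e_1e_2e_3}=\Lambda^{e_ie_{i'}e_{i''}} .
\]

\begin{theorem}\label{cubic}
For every lag $\mathbf l$ and $t\in[0,1]$,
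\[
\cv^n_t(\mathbf l)=\sum_\pi c_\pi(\mathbf l)\int_0^t\Lambda_\pi(X_s)\,ds+O_\PP(n^{H-1/2}).
\]
\end{theorem}

\begin{proof}
Fix a component $(e_1,e_2,e_3)$. Repeated noise indices are summed, and $\approx$ means equality up to $O_\PP(n^{H-1/2})$. In a sum over $i$ alone, $i'<i''$ denote the other two indices.

\emph{Step 1: Expansion.} Consider the local functionals
\[
\eta^p_i=\beta^p_{l_i+1}-\beta^p_{l_i},\qquad J_i^{qp}=\int_{I_i}\beta^q\,d\beta^p,
\]
and their shifts $\eta_{i,k}$, $J_{i,k}$. By (R2) with base point $t_k$, and by \eqref{gamma},
\begin{equation}\label{exp}
n^H\Delta_{k+l_i}X=\sigma_p(X_{t_k})\eta^p_{i,k}+n^{-H}V_q\sigma_p(X_{t_k})J^{qp}_{i,k}+O(n^{-1/2}).
\end{equation}
The random constant in the error does not depend on $k$ or $n$. Since also $n^{-2H}\le n^{-1/2}$, we get $\cv_t^n(\mathbf l)\approx A_1+A_2$, where
\begin{align*}
A_1&=n^{H-1}\sum_k(\sigma^{e_1}_p\sigma^{e_2}_{p'}\sigma^{e_3}_{p''})(X_{t_k})\,\eta^p_{1,k}\eta^{p'}_{2,k}\eta^{p''}_{3,k},\\
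A_2&=n^{-1}\sum_k\sum_i\big((V_q\sigma^{e_i}_p)\sigma^{e_{i'}}_{p'}\sigma^{e_{i''}}_{p''}\big)(X_{t_k})\,J^{qp}_{i,k}\eta^{p'}_{i',k}\eta^{p''}_{i'',k}.
\end{align*}
For an even local functional $\zeta$, relation \eqref{wlocal} and the inequality $\gamma>\frac12-H$ give
\begin{equation}\label{lln}
n^{-1}\sum_kF(X_{t_k})\zeta_k\approx\EE[\zeta]\int_0^tF(X_s)\,ds .
\end{equation}

\emph{Step 2: The term $A_2$.} Set $\Psi_i(u)=\int_{I_i}\psi(u-v)\,dv$ and $r_{ii'}=\EE[\eta^1_i\eta^1_{i'}]$. The covariance of fBm gives
\[
\EE[\beta^1_u\eta^1_i]=\Psi_i(u)-\Psi_i(0),\quad \EE[J_i^{qp}]=-\delta_{pq}\Psi_i(0),\quad
r_{ii'}=\int_{I_i}d\Psi_{i'},\quad c_\pi=\int_{I_i}\Psi_{i''}\,d\Psi_{i'} .
\]
Wick's formula, applied to smooth approximations of $J_i$, yields
\begin{multline*}
\EE\big[J^{qp}_i\eta^{p'}_{i'}\eta^{p''}_{i''}\big]
=\delta_{pp'}\delta_{qp''}\big(c_{(i,i',i'')}-\Psi_{i''}(0)r_{ii'}\big)\\
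+\delta_{pp''}\delta_{qp'}\big(c_{(i,i'',i')}-\Psi_{i'}(0)r_{ii''}\big)
-\delta_{pq}\delta_{p'p''}\Psi_i(0)r_{i'i''}.
\end{multline*}
By \eqref{lln}, we conclude that $A_2\approx\int_0^t(\sum_\pi c_\pi\Lambda_\pi-\Theta)(X_s)\,ds$, where
\[
\Theta=\sum_i\Psi_i(0)\,r_{i'i''}\big(\bar\sigma^{e_i}a^{e_{i'}e_{i''}}+\Lambda^{e_{i'}e_{i''}e_i}+\Lambda^{e_{i''}e_{i'}e_i}\big).
\]

\emph{Step 3: The term $A_1$.} By \eqref{wlocal}, the third chaos component of the product of the $\eta$'s contributes $O_\PP(n^{H-1/2})$. The first chaos component contributes
\[
\sum_ir_{i'i''}\,n^{H-1}\sum_kf_{i,p}(X_{t_k})\eta^p_{i,k},\qquad f_{i,p}=\sigma_p^{e_i}a^{e_{i'}e_{i''}} .
\]
Adjoin the rough integral $\int f_{i,p}(X)\,dB^p$ to \eqref{sde} as a new coordinate. Write \eqref{exp} for this coordinate, sum over $k$ and multiply by $n^{H-1}$. The left side telescopes and is $O_\PP(n^{2H-1})$. Using \eqref{lln}, we find
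\[
n^{H-1}\sum_kf_{i,p}(X_{t_k})\eta^p_{i,k}\approx-n^{-1}\sum_kV_qf_{i,p}(X_{t_k})J^{qp}_{i,k}
\approx\Psi_i(0)\int_0^tV_pf_{i,p}(X_s)\,ds .
\]
By the Leibniz rule, $V_pf_{i,p}$ is the expression in parentheses in the definition of $\Theta$. Therefore $A_1\approx\int_0^t\Theta(X_s)\,ds$, and the theorem follows by adding Step 2.
\end{proof}

\begin{cor}\label{estim}
There is a linear combination $\cv_t^n$ of six cubic variations, with lags and coefficients depending only on $H$, such that
$\cv^n_t=\int_0^t\Lambda(X_s)\,ds+O_\PP(n^{H-1/2})$.
\end{cor}

\begin{proof}
It suffices to show that the vectors $(c_\pi(\mathbf l))_\pi$ span $\RR^6$. Suppose that $\sum_\pi\lambda_\pi c_\pi(\mathbf l)=0$ for all lags. Take $l_i=\lfloor Mu_i\rfloor$ with $u=(1+x,1,0)$, $x>0$, and let $M\to\infty$. With $r=2H-1$ and $z=1+x$, homogeneity of $\psi$ gives
\[
(xz)^r\Big(\frac{\lambda_{123}}x+\frac{\lambda_{132}}z\Big)+x^r\Big(\frac{\lambda_{213}}x-\lambda_{231}\Big)
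=z^r\Big(\lambda_{321}+\frac{\lambda_{312}}z\Big).
\]
The right side is analytic at $x=0$, and the left side is $x^{r-1}$ times an analytic function. As $r$ is not an integer, both sides vanish. Since $z^r$ is not a rational function of $x$, the two terms on the left vanish separately. Hence $\lambda=0$.
\end{proof}

\section{Proof of the main results}\label{s:proof}

We can now assemble the previous results, starting with the singular part.

\subsection{Singularity}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
The statistics of Lemma~\ref{quad} (for coordinate functions) and of Corollary~\ref{estim} are functions of the path which do not involve the coefficients. Choose a subsequence along which they converge for all rational $t$, almost surely under both laws. Let $\Omega_0$ be the set of paths $x$ for which the limits are $\int_0^ta(x_s)ds$ and, if $H<\frac12$, $\int_0^t\Lambda(x_s)ds$. Define $\tilde\Omega_0$ likewise. Then $P(\Omega_0)=\tilde P(\tilde\Omega_0)=1$, while $\Omega_0\cap\tilde\Omega_0\subset\cz$.
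\end{proof}

\subsection{Equivalence}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By symmetry it is enough to prove $P|_\cz\ll\tilde P$. Set
\[
\cz_n=\{x\in(\RR^d)^n:\ D(x_k)\le n^{-10}\text{ for }0\le k<n\}.
\]
Apply Lemma~\ref{quad} to the entries of the differences in \eqref{defD}. Almost surely on $\{X\in\cz\}$, they vanish to infinite order along $X$. Thus $D(x^n_t)\le C_j|x^n_t-X_t|^j$ for every $j$ on this event, and Proposition~\ref{conv} gives
\begin{equation}\label{Zn}
\PP(X\in\cz,\ x^n\notin\cz_n)\longrightarrow0 .
\end{equation}

\emph{Step 1: A family of likelihoods.} Put $\dot\ck=\tilde\ck-\ck$ and $\dot\mu_k=(\tilde\mu-\mu)(x_k)$. For $\tau\in\RR$, define
\[
p_\tau(x)=\mathcal N_{\ck+\tau\dot\ck}(y-\tau\dot\mu).
\]
By Lemma~\ref{dens}, $p_0$ and $p_1$ are the densities of the two schemes, and $\int p_\tau\le1$ for every $\tau$, including negative values. Introduce the following functions of $x$:
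\[
A=\ck^{-1/2}\dot\ck\ck^{-1/2},\quad z=\ck^{-1/2}y,\quad w=\ck^{-1/2}\dot\mu,\quad
S=\tfrac12\big(\langle z,Az\rangle-\operatorname{tr}A\big)+\langle w,z\rangle .
\]
When $\Id+\tau A$ is positive definite, the resolvent identity gives
\begin{equation}\label{lr}
\log\frac{p_\tau}{p_0}=\tau S-\frac{\tau^2}2\big\langle Az+w,(\Id+\tau A)^{-1}(Az+w)\big\rangle
-\frac12\operatorname{tr}\big[\log(\Id+\tau A)-\tau A\big].
\end{equation}

\emph{Step 2: The second-order terms.} We claim that, along the first scheme,
\begin{equation}\label{tight}
\one_{\cz_n}\Big(\|(\Id+A)^{-1}\|+|w|+\|A\|_\HS+|Az|\Big)=O_\PP(1).
\end{equation}
We have $v^\top\ck v=|\Sigma^\top v|_\ch^2$, and $\sigma^\top$ has the smooth left inverse $a^{-1}\sigma$. The same holds for $\tilde\sigma$. By Lemma~\ref{norms}(i), the quadratic forms $\ck$, $\tilde\ck$ and $\sC$ are comparable on $E_N$. In view of Proposition~\ref{conv}, this settles the first term. It also allows us to replace $|\ck^{-1/2}\cdot|$ by $|\cdot|_*$ in the other terms.

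On $\cz_n$ we have $\dot\mu_k=h(\tilde b-b)(x_k)+O(n^{-10})$, because $\bar\sigma$ is a contraction of $\Gamma$. So $|w|$ is bounded on $E_N\cap\{x^n\in\cz_n\}$, by Lemma~\ref{norms}.

Next, set $g(u,v)=(\tilde K-K)(u,v)\,a(v)^{-1}\sigma(v)$, so that $\dot\ck=M^g\Sigma^\top$. The Taylor coefficients of $g(u,\cdot)$ at $u$ of order less than $\nu$ are $O(D(u))$. Let $g^\sharp$ be $g$ with these Taylor terms removed. Proposition~\ref{key} applies to $g^\sharp$. On $E_N\cap\{x^n\in\cz_n\}$ the entries of $M^g-M^{g^\sharp}$ are $O(n^{-10})$, which is negligible since $\|\sC^{-1}\|\lesssim n^2$ and $\EE|\xi|^2\lesssim n^3$. Therefore
\begin{equation}\label{Mg}
\one_{\cz_n}\big(|M^g\xi|_*+\|\sC^{-1/2}M^g\sC^{-1/2}\|_\HS\big)=O_\PP(1).
\end{equation}
In the factorization
\[
A=(\ck^{-1/2}\sC^{1/2})\,(\sC^{-1/2}M^g\sC^{-1/2})\,(\sC^{1/2}\Sigma^\top\ck^{-1/2}),
\]
the first factor is bounded on $E_N$ and the last is an isometry. This settles $\|A\|_\HS$.

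Finally, $Az=\ck^{-1/2}\dot\ck\ck^{-1}y$. By Lemma~\ref{dens}(i), the conditional law of $M^g\xi$ given $x$ is symmetric about $\dot\ck\ck^{-1}y$. Hence $|M^g\xi|_*\ge|\dot\ck\ck^{-1}y|_*$ with conditional probability at least $\frac12$. The bound on $|Az|$ now follows from \eqref{Mg}, and \eqref{tight} is proved.

\emph{Step 3: The first-order term.} Let $\varepsilon>0$. Let $G_n$ be the subset of $\cz_n$ on which the sum in \eqref{tight} is at most $L$. We choose $L\ge1$ so that $\int_{\cz_n\setminus G_n}p_0\le\varepsilon$ for all $n$. Put $\tau_0=-1/(2L)$. On $G_n$ we have $\Id+A\ge1/L$ and $\Id+\tau_0A\ge\frac12$. So \eqref{lr} gives a constant $C_L$ with
\[
\Big|\log\frac{p_\tau}{p_0}-\tau S\Big|\le C_L\quad\text{on }G_n,\qquad\tau\in\{\tau_0,1\}.
\]
Using $\tau=\tau_0$, we obtain for $R$ large enough
\[
\int_{G_n\cap\{S<-R\}}p_0\le e^{C_L-R/(2L)}\int p_{\tau_0}\le\varepsilon .
\]
Using $\tau=1$, we get $p_0\le e^{C_L+R}p_1$ on the rest of $G_n$. Thus, with $c_\varepsilon=e^{C_L+R}$, every measurable function $F$ on path space with values in $[0,1]$ satisfies
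\begin{equation}\label{contig}
\EE\big[F(x^n)\one_{\cz_n}\big]\le c_\varepsilon\,\EE\big[F(\tilde x^n)\big]+2\varepsilon\qquad\text{for all }n .
\end{equation}

\emph{Step 4: Conclusion.} For continuous $F$, Proposition~\ref{conv} and \eqref{Zn} let us pass to the limit in \eqref{contig}:
\[
\int_\cz F\,dP\le c_\varepsilon\int F\,d\tilde P+2\varepsilon .
\]
By density in $L^1(P+\tilde P)$, this extends to indicators of Borel sets. If $\tilde P(\mathcal A)=0$, it follows that $P(\mathcal A\cap\cz)\le2\varepsilon$ for every $\varepsilon>0$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $D\equiv0$, then $P\sim\tilde P$ by Theorem~\ref{main}(i). Suppose instead that $D(x)>0$ at some point $x$. By ellipticity, a smooth control steers \eqref{sde} from $x_0$ to $x$ in time one. The law of $\bB$ charges every neighborhood of the lift of a smooth path \cite[Section 15.8]{FV}. By continuity of the solution map, $P(\cz)<1$, and Theorem~\ref{main}(ii) excludes equivalence. This proves the criteria in (i) and (ii).

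For square matrices, $\Gamma_ea^{-1}=(\partial_e\sigma)\sigma^{-1}$. Given $a=\tilde a$, the matrix $\sigma^{-1}\tilde\sigma$ is orthogonal, and $\Gamma=\tilde\Gamma$ says exactly that its derivative vanishes.

For (iii), suppose that the laws are not singular. Then $P(\cz)>0$. By Lemma~\ref{quad}, the differences in \eqref{defD} vanish to infinite order at $x_0$. Being analytic, they vanish identically.
\end{proof}

\begin{remark}
Theorem~\ref{main} remains true for smooth unbounded coefficients with $a$ and $\tilde a$ positive definite at each point, provided neither solution explodes. Indeed, compose the coefficients with a $C_b^\infty$ map equal to the identity on a large open ball. This changes neither $D$ on the ball nor the laws restricted to paths that stay in it. It remains to let the radius tend to infinity.
\end{remark}

\end{document}
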